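\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14.5cm,textheight=22cm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\Tnd}{\mathbb T^d_n}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\logit}{\operatorname{logit}}
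\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Sharp Large Deviations on Path Space\\ for the Simple Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilities of hydrodynamic large deviations are determined up to a factor $1+o(1)$ for the simple symmetric exclusion process (SSEP) on a discrete torus of mesh size $1/n$ in dimensions $d\le3$, started from a product measure with a smooth profile. The results cover smooth nondegenerate functionals and events of the whole density trajectory, without any smallness assumption. The probability of a rare event behaves like $Cn^{-1/2}e^{-nI}$ for $d=1$, like $Cn^{\Theta-1}e^{-n^2I}$ for $d=2$, and like $Cn^{-3/2}e^{-n^3I+n\Lambda_1}$ for $d=3$. All coefficients are identified, and the exponent $\Theta$ varies continuously with the event. Conditionally on the event, the fluctuations around the optimal trajectory are shown to be asymptotically Gaussian. For $d\ge4$, the first correction to the logarithmic Laplace functional is computed.

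The proof rests on inequalities that bound the third and fourth cumulants of a strongly Rayleigh measure by its covariances. They close the correlation hierarchy of the exponentially tilted process. A second ingredient is a two-particle parametrix, which separates lattice-scale correlations from a renormalized macroscopic Riccati equation.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Predicting rare events is one of the main purposes of fluctuating hydrodynamics. For a lattice gas on $n^d$ sites, the large deviation principle gives their probabilities only up to a factor $e^{o(n^d)}$. Quantitative central limit theorems are far more precise, but they concern typical fluctuations. To know how much of a rare-event probability a continuum description captures, one needs the missing factor.

In this paper we compute this factor for the simple symmetric exclusion process in dimensions $d\le3$. Our starting point is the work of Gess and Konarovskyi~\cite{GK}. They compare the fluctuation field with a modified Gaussian process on path space and split the error into a spatial approximation error and a nearest-neighbour correlation term. We show that the same two mechanisms govern the corrections in the large deviation regime, and we evaluate both. In this regime they are no longer small: they can change probabilities by a power of $n$ when $d=2$, and by a factor $e^{cn}$ when $d=3$.

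\subsection{The model and the large deviation problem}

Let $\Tnd:=(n^{-1}\Z/\Z)^d\subset\Td:=\R^d/\Z^d$ and $N:=n^d$. A bond $b=\{x,y\}$ is a pair of nearest neighbours, written $x\sim y$. The SSEP $(\eta_t)_{t\in[0,T]}$ on $\{0,1\}^{\Tnd}$ has generator
\[
\mathcal L_nf(\eta)=\frac{n^2}2\sum_b\bigl[f(\eta^b)-f(\eta)\bigr],
\]
where $\eta^b$ is $\eta$ with the two occupations in $b$ exchanged. The variables $\eta_0(x)$ are independent with means $\varrho_*(x)$, where $\varrho_*\in C^\infty(\Td;(0,1))$. We set
\[
\pi^n_t:=N^{-1}\sum_x\eta_t(x)\delta_x,\qquad \chi(r):=r(1-r).
\]

By the theorem of Kipnis, Olla and Varadhan (\cite{KOV}, \cite[Chapter 10]{KL}), $\pi^n$ satisfies a large deviation principle with speed $N$ in the Skorokhod space of measure-valued paths. The rate function $I$ is good and convex. It is finite only on continuous paths of densities with values in $[0,1]$, and there
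\begin{multline*}
I(\gamma)=\int_{\Td}\Bigl[\gamma_0\log\frac{\gamma_0}{\varrho_*}+(1-\gamma_0)\log\frac{1-\gamma_0}{1-\varrho_*}\Bigr]\\
+\sup_{H\in C^\infty}\Bigl\{\inn{\gamma_T,H_T}-\inn{\gamma_0,H_0}-\int_0^T\!\!\int_{\Td}\Bigl[\gamma\bigl(\partial_t+\tfrac12\Delta\bigr)H+\tfrac12\chi(\gamma)|\nabla H|^2\Bigr]\Bigr\}.
\end{multline*}
(A nonconstant $\varrho_*$ is reduced to a constant one by an exponential tilt at time zero.) We seek the asymptotics of $\E e^{NF(\pi^n)}$ and $\p\{F(\pi^n)\ge0\}$ with vanishing relative error.

The basic case is that of a linear $F$. Let $\fM$ be the Banach space of \emph{potentials} $\Phi(dt)=\phi_t\,\nu(dt)$, where $\nu$ is any finite measure on $[0,T]$ and $\|\Phi\|:=\int\|\phi_t\|_{C^6}\,\nu(dt)<\infty$. Both time integrals and observations at fixed times are thus allowed. We write
\[
\inn{\Phi,\gamma}:=\int\inn{\phi_t,\gamma_t}\,\nu(dt),\qquad
Z_n(\Phi):=\E e^{N\inn{\Phi,\pi^n}},\qquad
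d\p^\Phi:=\frac{e^{N\inn{\Phi,\pi^n}}}{Z_n(\Phi)}\,d\p .
\]

\subsection{The optimal path and the correction terms}

For $\Phi\in\fM$, consider the equations of macroscopic fluctuation theory~\cite{MFT},
\begin{equation}\label{eq:mft}
\begin{aligned}
\partial_t\varrho&=\tfrac12\Delta\varrho-\operatorname{div}\bigl(\chi(\varrho)\nabla h\bigr),&\logit\varrho_0&=\logit\varrho_*+h_{0-},\\
-dh_t&=\bigl(\tfrac12\Delta h+\tfrac12\chi'(\varrho)|\nabla h|^2\bigr)dt+\Phi(dt),\quad&h_T&=0.
\end{aligned}
\end{equation}
Here $h$ is right-continuous, $h_{0-}:=h_0+\Phi(\{0\})$ and $\logit r:=\log\frac r{1-r}$. By Proposition~\ref{prop:mft}, there is a unique regular solution $(\varrho,h)=(\varrho^\Phi,h^\Phi)$. We write $\iint$ for $\int_0^T\!\int_{\Td}dx\,dt$ and define
\begin{gather*}
\sigma_j:=\bigl(\partial_j\varrho-\chi(\varrho)\partial_jh\bigr)^2,\qquad\sigma:=\sum_{j=1}^d\sigma_j,\\
\Lambda(\Phi):=\int_{\Td}\log\bigl(1-\varrho_*+\varrho_*e^{h_{0-}}\bigr)+\frac12\iint\varrho^2|\nabla h|^2,\qquad
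\Theta(\Phi):=\frac1{4\pi}\iint\sigma|\nabla h|^2 .
\end{gather*}

The next coefficient depends on the lattice. Let $\cG$ be the usual fundamental solution of $-\Delta$ on $\R^d$, that is, $-|x|/2$, $-\frac1{2\pi}\log|x|$ and $\frac1{4\pi|x|}$ for $d=1,2,3$. Let $\mathsf G$ be the solution of $\sum_{r'\sim r}(\mathsf G(r)-\mathsf G(r'))=\one_{r=0}$ on $\Z^d$ with $\mathsf G-\cG\to0$ at infinity. Put $\beta_1:=0$ and
\[
\beta_d:=\int_{[-\pi,\pi]^d}\frac{(\cos p_1-\cos p_2)^2}{2\sum_j(1-\cos p_j)}\frac{dp}{(2\pi)^d}\quad(d\ge2),\qquad
\mathsf g_{ij}:=\mathsf G(e_1)+\frac{\beta_d\,(\delta_{ij}-1/d)}{2(1-\beta_d)} .
\]
Then
\begin{align*}
\Lambda_1(\Phi)&:=\mathcal K(\Phi)+\frac12\sum_{i,j}\mathsf g_{ij}\iint\sigma_i\,(\partial_jh)^2,\\
\mathcal K(\Phi)&:=\frac1{24}\sum_j\iint\Bigl[\partial_j^2h\,\partial_j^2\varrho-2(\partial_jh)^3\partial_j\varrho+6(\partial_jh)^2(\partial_j\varrho)^2\\
&\hspace{3.2cm}+\chi(\varrho)\bigl((\partial_jh)^4+3(\partial_j^2h)^2+4\partial_jh\,\partial_j^3h\bigr)\Bigr].
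\end{align*}

The last coefficient is macroscopic and is defined for $d\le3$. Let $\cA_t$ act on functions of $(x,y)\in(\Td)^2$ as the sum of the actions of
\[
\tfrac12\Delta+\chi'(\varrho_t)\nabla h_t\cdot\nabla-\chi(\varrho_t)|\nabla h_t|^2
\]
in $x$ and in $y$. Consider the Riccati equation for a symmetric kernel,
\begin{equation}\label{eq:riccati}
\partial_tW=\cA_t^*W-\sigma_t(x)\delta(x-y)-W|\nabla h|^2W,\qquad W_0=0,
\end{equation}
where $(W|\nabla h|^2W)(x,y):=\int W(x,z)|\nabla h(z)|^2W(z,y)\,dz$. Fix a smooth, radial, compactly supported probability density $\jmath$ on $\R^d$ and let $\jmath_L(x):=L^d\jmath(Lx)$. The renormalized trace of $W$ is
\begin{equation}\label{eq:D}
\cD(\Phi):=-\frac12\lim_{L\to\infty}\int_0^T\!\!\int_{(\Td)^2}|\nabla h_t(x)|^2\bigl[W_t(x,y)+\sigma_t(x)\cG(x-y)\bigr]\jmath_L(x-y)\,dx\,dy\,dt .
\end{equation}
We collect the corrections in
\[
R_n(\Phi):=n^{d-2}\Lambda_1(\Phi)+\one_{d=2}\,\Theta(\Phi)\log n+\cD(\Phi).
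\]

\subsection{Main results}

\begin{thm}\label{thm:linear}
Let $d\le3$. For every $\Phi\in\fM$, equation \eqref{eq:riccati} has a unique weak solution in $C([0,T];L^2((\Td)^2))$, and the limit \eqref{eq:D} exists. The function $\cD$ is continuous, and
\begin{equation}\label{eq:main}
\log Z_n(\Phi)=n^d\Lambda(\Phi)+R_n(\Phi)+o(1),
\end{equation}
uniformly on compact subsets of $\fM$. For $d\ge4$,
\[
\log Z_n(\Phi)=n^d\Lambda(\Phi)+n^{d-2}\Lambda_1(\Phi)+o(n^{d-2}).
\]
\end{thm}

For nonlinear functionals, let $d\le3$, fix a finite measure $\nu$ on $[0,T]$, and put $\cX:=L^2(\nu;H^{-8}(\Td))$. We identify this Hilbert space with its dual $L^2(\nu;H^8)\subset\fM$. We call $F\in C^2(\cX)$ \emph{admissible} if it is bounded on bounded sets. For a given $\Phi$, let $\Sigma$ be the operator on $\cX$ with quadratic form $D^2\Lambda(\Phi)$. It is computed by linearizing \eqref{eq:mft}, and we shall see that it is nonnegative and of trace class.

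\begin{thm}[Laplace asymptotics]\label{thm:laplace}
Let $d\le3$, let $F$ be admissible, and assume that $F-I$ has a unique maximizer $\varrho$. Put $\Phi:=DF(\varrho)$ and $B:=D^2F(\varrho)$. Then $\varrho=\varrho^\Phi$. If $\Sigma^{1/2}B\Sigma^{1/2}<\id$, then
\[
\E e^{NF(\pi^n)}=(1+o(1))\,\frac{\exp\bigl(N[F(\varrho)-I(\varrho)]+R_n(\Phi)\bigr)}{\sqrt{\det(\id-\Sigma B)}} .
\]
Under the probability measure proportional to $e^{NF(\pi^n)}d\p$, the field $\sqrt N(\pi^n-\varrho)$ converges in law in $\cX$ to $\mathcal N\bigl(0,(\id-\Sigma B)^{-1}\Sigma\bigr)$.
\end{thm}

As for sums of independent variables, probabilities require a non-lattice condition. We call $\Phi$ \emph{non-lattice} if $\Phi=\varphi\,\delta_{t_0}$ with nonconstant $\varphi$, or if the law of $\int\phi_t(X_t)\,\nu(dt)$ has no atoms, where $X$ is stationary Brownian motion on $\Td$.

\begin{thm}[Rare events]\label{thm:events}
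Let $d\le3$, let $F$ be admissible, and assume that $I$ has a unique minimizer $\varrho$ on $\{F\ge0\}$. Assume the Lagrange conditions $F(\varrho)=0$ and $\varrho=\varrho^\Phi$, where $\Phi=\lambda DF(\varrho)$ for some $\lambda>0$, and let $\Phi$ be non-lattice. Put
\[
B:=\lambda D^2F(\varrho),\qquad v:=D^2\Lambda(\Phi)[\Phi,\Phi]>0,\qquad\Sigma_0:=\Sigma-v^{-1}\,\Sigma\Phi\otimes\Sigma\Phi .
\]
If $\Sigma_0^{1/2}B\Sigma_0^{1/2}<\id$, then
\[
\p\{F(\pi^n)\ge0\}=(1+o(1))\,\frac{\exp\bigl(-NI(\varrho)+R_n(\Phi)\bigr)}{\sqrt{2\pi Nv\,\det(\id-\Sigma_0B)}} .
\]
Conditionally on $\{F(\pi^n)\ge0\}$, the field $\sqrt N(\pi^n-\varrho)$ converges in law in $\cX$ to $\mathcal N\bigl(0,(\id-\Sigma_0B)^{-1}\Sigma_0\bigr)$.
\end{thm}

We shall see that $\varrho^\Phi$ is the unique maximizer of $\inn{\Phi,\cdot}-I$. Hence the hypotheses of Theorem~\ref{thm:laplace} hold for every concave admissible $F$. Those of Theorem~\ref{thm:events} hold for every half-space $\{\inn{\Psi,\pi^n}\ge a\}$ with non-lattice $\Psi\in L^2(\nu;H^8)$ and
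\[
\inn{\Psi,\varrho^0}<a<\sup\{\inn{\Psi,\gamma}:I(\gamma)<\infty\}.
\]
Indeed, this interval is the range of the strictly increasing function $\frac d{d\lambda}\Lambda(\lambda\Psi)=\inn{\Psi,\varrho^{\lambda\Psi}}$, $\lambda>0$. In particular, for every nonconstant smooth $\varphi$ and every such level $a$,
\[
\p\{\inn{\varphi,\pi^n_T}\ge a\}\sim
\begin{cases}
C\,n^{-1/2}\,e^{-nI(\varrho)},&d=1,\\
C\,n^{\Theta(\Phi)-1}\,e^{-n^2I(\varrho)},&d=2,\\
C\,n^{-3/2}\,e^{-n^3I(\varrho)+n\Lambda_1(\Phi)},&d=3.
\end{cases}
\]

For $d=1$, the whole answer is given by continuum quantities. For $d=2$, this is true of the power of $n$, while the constant contains the lattice term $\Lambda_1$. For $d=3$, the lattice term enters at order $e^{cn}$. The exponent $\Theta$ is not trivial. For $\Phi=\lambda\varphi\,\delta_T$ and $\lambda\to0$, it is asymptotic to
\[
\frac{\lambda^2}{4\pi}\iint|\nabla e^{t\Delta/2}\varrho_*|^2\,|\nabla e^{(T-t)\Delta/2}\varphi|^2,
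\]
which is positive when $\varrho_*$ and $\varphi$ are nonconstant. For $d\ge4$, we do not reach relative error $o(1)$.

\subsection{Closing the tilted correlation hierarchy}

An exact identity writes $\log Z_n(\Phi)$ as a discretized action plus a weighted sum of nearest-neighbour covariances. This sum is the counterpart of the correlation correction in~\cite{GK}, but the covariances are now taken under a Feynman--Kac measure. The tilt destroys the closed equations given by self-duality: the evolution of the covariance involves third and fourth cumulants.

The Feynman--Kac measures are, however, strongly Rayleigh. Lemma~\ref{lem:closure} shows that for such measures these cumulants obey, up to constants, the same bounds in terms of covariances as for determinantal measures. This yields a closed Gronwall inequality, and hence a covariance bound that is uniform over bounded sets of Lipschitz tilts. Differentiating in the tilt then gives better bounds on the low Fourier modes of the higher cumulants. The two kinds of estimate together identify the macroscopic covariance. Finally, we test the covariance equation with a kernel built from the Green function of two excluding particles. This extracts the nearest-neighbour values to the required accuracy.

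\subsection{Related work}

Exact large deviation asymptotics for independent summands go back to Bahadur and Rao~\cite{BR}. Infinite-dimensional Laplace methods were developed by Bolthausen~\cite{Bol} and Ben Arous~\cite{BA}, among others, and Friz and Klose~\cite{FK} treat a singular SPDE. Section~\ref{sec:laplace} follows the scheme of these works. Riccati equations for prefactors are familiar from small-noise diffusions~\cite{BoRe,GSV}. These results do not apply to a lattice gas, whose noise is conservative and non-Gaussian and whose interaction is strong at the lattice scale.

For the SSEP, Dirr, Fehrman and Gess~\cite{DFG} construct conservative SPDEs with the same central limit theorem and rate function. Appert-Rolland, Derrida, Lecomte and van Wijland~\cite{ADLW} derive finite-size corrections to long-time current statistics on a ring. Derrida and Sadhu~\cite{DS} describe conditioned fluctuations within fluctuating hydrodynamics. Exact formulas exist for particular one-dimensional observables~\cite{DG,BG}. We know of no earlier result with relative error $o(1)$ for general functionals of the density path, in any dimension.

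Jara and Menezes~\cite{JM} prove sharp relative entropy bounds, and deduce nonequilibrium central limit theorems for $d\le3$; see also Landim and Sethuraman~\cite{LS}. Their theorem covers the weakly asymmetric process used in the large deviation lower bound. That process has the same hydrodynamic limit as the conditioned one, but its covariance equation is linear, in contrast to \eqref{eq:riccati}. Bodineau and Dagallier~\cite{BD} refine the entropy method to obtain large deviations of correlations in one dimension.

The strong Rayleigh property of symmetric exclusion is due to Borcea, Br\"and\'en and Liggett~\cite{BBL}. Our cumulant inequalities are derived from Br\"and\'en's criterion~\cite{Br}. Bounds of a similar cyclic form were obtained by Erhard and Hairer~\cite{EH} for space-time cumulants of the untilted process in equilibrium, by a different method.

\paragraph{Organization of the paper.}
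Section~\ref{sec:prelim} contains the notation, the cumulant inequalities and the two-particle Green function. Section~\ref{sec:tilted} treats the tilted dynamics and the system \eqref{eq:mft}. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:expansion}, and Theorems~\ref{thm:laplace} and~\ref{thm:events} in Section~\ref{sec:laplace}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{General notation and function spaces}

Constants $C,c>0$ may depend on $d,T,\varrho_*$ and on a bound for the potentials under consideration, but not on $n$. We write $A\lesssim A'$ if $A\le C_\tau n^\tau A'$ for every $\tau>0$. We set $\inn k:=(1+|k|^2)^{1/2}$ and
\[
\eps:=n^{-(d\wedge2)},\qquad\text{so that}\quad1\le N\eps\le\eps^{-1/2}\quad\text{if }d\le3 .
\]
On $\Tnd$ and $(\Tnd)^2$, the product $\inn{\cdot,\cdot}$ and the norms $\|\cdot\|_p$ refer to the uniform probability measure. Matrix products and $u\cdot\eta:=\sum_xu_x\eta_x$ are not normalized. With the usual discrete operators $\nabla_n$ and $\Delta_n$, put
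\[
\|f\|_{H^s}:=\|(1-\Delta_n)^{s/2}f\|_2,\qquad\|f\|_{\rm Lip}:=\|f\|_\infty+\|\nabla_nf\|_\infty .
\]
For a symmetric $f$ and $b=\{x,y\}$, we write $f_b:=f(x,y)$. When taking limits, we extend lattice functions as step functions. We use the standard estimates
\begin{align}
\|\nabla_n^ke^{t\Delta_n/2}f\|_\infty&\le C(n\wedge t^{-1/2})^k\|f\|_\infty,&&k=1,2,\label{eq:heat}\\
\|f\|_{H^{s+r}}&\le Cn^r\|f\|_{H^s},&&r\ge0,\label{eq:inverse}\\
\|x\mapsto f(x,x+z)\|_2&\le C\|f\|_{H^\beta},&&\beta>d/2,\ z\in\Tnd .\label{eq:trace}
\end{align}

\begin{lem}\label{lem:duhamel}
Let $\dot u=\frac12\Delta_nu+g+f$ on $\Tnd$ or $(\Tnd)^2$, with $u_0=0$ and $\|g_t\|_{H^{-1}}\le C\|u_t\|_2$. If $0\le\alpha<1$ and $\alpha+\beta<2$, then
\[
\sup_t\|u_t\|_{H^\alpha}\le C\sup_t\|f_t\|_{H^{-\beta}}.
\]
For $0\le\alpha\le1$ and $\alpha+\beta\le2$, the same holds with $\lesssim$.
\end{lem}

\begin{proof}
Use Duhamel's formula, the bound $\|e^{t\Delta_n/2}\|_{H^s\to H^{s+r}}\le Ct^{-r/2}$, and Gronwall's lemma with an integrable kernel. The endpoint cases follow from \eqref{eq:inverse}.
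\end{proof}

\subsection{Cumulants of strongly Rayleigh measures}

A polynomial is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. A probability measure $\mu$ on $\{0,1\}^{\Tnd}$ is \emph{strongly Rayleigh} if $\mu[\prod_xz_x^{\eta_x}]$ is stable. We use the following known facts.
\begin{enumerate}
\item[(S1)] The class contains all product measures. It is closed under limits, marginals, conditioning on a coordinate, and real tilts $\mu^u\propto e^{u\cdot\eta}\mu$. It is preserved by the SSEP semigroup~\cite[Proposition 5.1]{BBL}.
\item[(S2)] The homogenization of a stable polynomial with nonnegative coefficients is stable~\cite[Section 4]{BBL}. Multiplying all its variables by $i$ shows that the original polynomial has no zeros with all $\operatorname{Re}z_x>0$.
\item[(S3)] A real multi-affine stable $G$ satisfies $\partial_xG\,\partial_yG-G\,\partial_x\partial_yG\ge0$ at all real points~\cite{Br}.
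\end{enumerate}

For such a measure, let $m_x:=\mu[\eta_x]$ and $\omega:=\eta-m$. We write the covariance matrix as $\Gamma=\chi(m)+V$, where $\chi(m)$ is diagonal and $V$ has zero diagonal. By (S3), $c_{xy}:=-V_{xy}\ge0$. Put $M:=\max c_{xy}$. Joint cumulants of the occupations are denoted by $\kappa_{xyz}$ and $\kappa_{xyzw}$. An index $b$ stands for the two sites of a bond.

\begin{lem}\label{lem:analytic}
Let $\mu$ be strongly Rayleigh. Then $\sum_y|\Gamma_{xy}|\le2$ for every $x$. For real $u$ with $\|u\|_\infty\le1$, real $s$ and $k\ge1$, one has $|\partial_s^kV_{xy}(\mu^{su})|\le C_k$.
\end{lem}

\begin{proof}
Let $w$ be complex with $\|w\|_\infty\le\pi/4$, and let $z=e^w$. Write the generating polynomial as $A_0+A_1z_x$. If $A_1\ne0$, then $\operatorname{Re}(A_0/A_1)\ge0$ by (S2). Hence
\[
|\mu^w[\eta_x]|=\frac{|z_x|}{|z_x+A_0/A_1|}\le\sqrt2 .
\]
If $A_1=0$, the left side vanishes. Applying this also to $\mu(\cdot\,|\,\eta_x=1)$ gives $|\mu^w[\eta_x\eta_y]|\le2$. Both claims follow from Cauchy's estimates, applied to $\mu$ and to $\mu^{su}$, because $\partial_s\mu^{su}[\eta_x]|_{s=0}=\sum_y\Gamma_{xy}u_y$.
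\end{proof}

\begin{lem}[Closure inequalities]\label{lem:closure}
Let $\mu$ be strongly Rayleigh, let $1,2,3,4$ denote distinct sites, and put $S:=c_{13}c_{24}+c_{14}c_{23}$. Then
\[
|\kappa_{123}|\le2\sqrt{c_{12}c_{13}c_{23}},\qquad|\kappa_{1234}|\le3S+4\sqrt{c_{12}c_{34}S}.
\]
\end{lem}

\begin{proof}
We have $1+\theta\omega_x=(1-\theta m_x)z^{\eta_x}$ with $z=1+\theta/(1-\theta m_x)$, and $\theta\mapsto z$ preserves the upper half-plane. Hence $G(\theta):=\mu[\prod_{i\le4}(1+\theta_i\omega_i)]$ is stable. Let
\[
w:=\mu[\omega_1\omega_2\omega_3\omega_4]=\kappa_{1234}+S+c_{12}c_{34}.
\]
At $\theta=(0,0,s,t)$, property (S3) for the sites $1,2$ reads
\begin{multline*}
(c_{13}s+c_{14}t-\kappa_{134}st)(c_{23}s+c_{24}t-\kappa_{234}st)\\
+(1-c_{34}st)(c_{12}-\kappa_{123}s-\kappa_{124}t-wst)\ge0 .
\end{multline*}
For $t=0$, this is $c_{13}c_{23}s^2-\kappa_{123}s+c_{12}\ge0$, which gives the first inequality.

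Now average over $(s,t)$ and $(-s,-t)$, and put $p:=st$. We get
\[
c_{13}c_{23}s^2+c_{14}c_{24}t^2+Sp+\kappa_{134}\kappa_{234}p^2+(1-c_{34}p)(c_{12}-wp)\ge0 .
\]
For fixed $p$, the infimum of the first two terms is $2|p|\sqrt{c_{13}c_{24}c_{14}c_{23}}\le S|p|$. By the first inequality, $|\kappa_{134}\kappa_{234}|\le2c_{34}S$. With $e:=\kappa_{1234}+S$, it follows that
\[
e\,p(1-c_{34}p)\le c_{12}(1-c_{34}p)^2+2S\bigl(|p|+c_{34}p^2\bigr),\qquad p\in\R .
\]
If $c_{34}=0$, then $p\to\pm\infty$ gives $|e|\le2S$. Otherwise, substitute $c_{34}p=1/(1+\tau)$ to obtain
\[
e\tau\le c_{12}c_{34}\tau^2+2S|\tau|+4S,\qquad\tau\in\R .
\]
Therefore $|e|\le2S+4\sqrt{c_{12}c_{34}S}$.
\end{proof}

\begin{cor}\label{cor:closure}
For distinct $x,y,z$, one has $|\kappa_{xyz}|\le\sqrt{c_{xy}}\,(c_{xz}+c_{yz})$. Moreover,
\[
\sum_b\bigl(|\kappa_{xb}|+|\kappa_{xxb}|\bigr)\le C\sqrt M,\qquad\sum_b|\kappa_{xyb}|\le CM\quad(x\ne y).
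\]
\end{cor}

\begin{proof}
For distinct indices, use Lemma~\ref{lem:closure}. Here $\sum_zc_{xz}\le2$ gives $\sum_bS\le CM$ and $\sum_b\sqrt S\le C$. For repeated indices, use
\[
\kappa_{xxy}=(1-2m_x)\Gamma_{xy},\qquad\kappa_{xxyz}=(1-2m_x)\kappa_{xyz}-2\Gamma_{xy}\Gamma_{xz}.
\]
In particular, each of the boundedly many bonds containing $x$ or $y$ contributes $O(M)$.
\end{proof}

\subsection{The two-particle Green function}

On $\Z^d\setminus\{0\}$, let $\mathsf Lf(r):=\sum_{r'\sim r,\,r'\ne0}(f(r')-f(r))$.

\begin{lem}\label{lem:green}
There are even functions $\mathsf g_1,\dots,\mathsf g_d$ such that
\[
\mathsf L\mathsf g_j=-\tfrac12\one_{\{\pm e_j\}},\qquad\mathsf g_j(e_i)=\mathsf g_{ij},\qquad\mathsf g_j(r)=\cG(r)+O(|r|^{-d}).
\]
\end{lem}

\begin{proof}
It is known that $\mathsf G=\cG+O(|r|^{-d})$; see~\cite[Sections 4.3--4.4]{LL}. For $d=1$ the two functions agree. Since $\mathsf G(0)-\mathsf G(e_1)=\frac1{2d}$, we have $\mathsf L\mathsf G=-\frac1{2d}\one_{|r|=1}$.

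Let $D_j(r):=\mathsf G(r+e_j)+\mathsf G(r-e_j)-2\mathsf G(r)$, which is $O(|r|^{-d})$. Then $D_j(0)=-1/d$ and $\sum_jD_j(e_i)=0$. For $d\ge2$, Fourier inversion gives $D_1(e_1)-D_2(e_1)=\beta_d$. Hence $D_j(e_i)=\beta_d(\delta_{ij}-1/d)$. Thus $\mathsf LD_j$ vanishes for $|r|>1$, and
\[
\mathsf LD_j(e_i)=-\delta_{ij}-D_j(0)+D_j(e_i)=-(1-\beta_d)(\delta_{ij}-1/d).
\]
The integrand defining $\beta_d$ is at most $\frac12|\cos p_1-\cos p_2|$, so $\beta_d\le\frac12$. Take $\mathsf g_j:=\mathsf G+D_j/(2-2\beta_d)$.
\end{proof}

\section{Tilted dynamics and the optimal path}\label{sec:tilted}

In this section $d$ is arbitrary. For $\Phi\in\fM$, $t\in[0,T]$ and $g:\Tnd\to\R$, let $\mu_{t,g}$ be the law of $\eta_t$ under the weight
\[
\exp\Bigl(\int_{[0,t]}\eta_s\cdot\Phi(ds)+g\cdot\eta_t\Bigr),
\]
and let $z(t,g)$ be the expectation of this weight. Thus $Z_n(\Phi)=z(T,0)$.

The measure $\mu_{t,g}$ is strongly Rayleigh. If $\Phi$ is supported on finitely many times, this follows from (S1). The general case follows by moving the mass of $\Phi$ to the right endpoints of a fine partition and using the right-continuity of $\eta$.

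\subsection{Evolution of the mean and the covariance}

Let $h_t:\Tnd\to\R$ be such that $t\mapsto h_t+\Phi([0,t])$ is Lipschitz, with derivative $\mathring h$. The quantities $m,\Gamma,V,M,\kappa$ now refer to $\mu_t:=\mu_{t,h_t}$, and we put $W^n:=NV$. For $x\sim y$ and $\theta_{xy}:=h(y)-h(x)$, set
\begin{gather*}
q_{xy}:=\tfrac{n^2}2e^{\theta_{xy}},\qquad a_{xy}:=n^2(\cosh\theta_{xy}-1),\qquad p_{xy}:=q_{xy}(1-m_y)+q_{yx}m_y,\\
J_{xy}(m):=q_{xy}m_x(1-m_y)-q_{yx}m_y(1-m_x),\\
U(m):=\mathring h\cdot m+\sum_x\sum_{y\sim x}\bigl(q_{xy}-\tfrac{n^2}2\bigr)m_x(1-m_y),\\
s_{xy}:=\tfrac{n^2}2\bigl(e^{\theta_{xy}/2}m_x(1-m_y)-e^{-\theta_{xy}/2}m_y(1-m_x)\bigr)^2+(m_y-m_x)(q_{xy}-q_{yx})V_{xy}.
\end{gather*}
We regard $a$ as a symmetric matrix supported on neighbours. The gradient of $U$ at $m$ is $r:=\mathring h+\cH(m,h)$, where
\[
\cH_x(m,h):=\frac{n^2}2\sum_{y\sim x}\bigl[\sinh\theta_{xy}+(1-2m_y)(\cosh\theta_{xy}-1)\bigr].
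\]
For $x\ne y$, define
\[
\cQ f(x,y):=\sum_{z\sim x,\,z\ne y}p_{xz}\bigl(f(z,y)-f(x,y)\bigr)+\sum_{z\sim y,\,z\ne x}p_{yz}\bigl(f(x,z)-f(x,y)\bigr).
\]
Let $\cQ^0$ be the same operator with $p\equiv n^2/2$; it generates two-particle exclusion. Let $|\nabla^\circ f|(x,y)$ be $n$ times the sum of the absolute values of the increments appearing in $\cQ f(x,y)$. Finally, put
\[
E^r(x,y):=N\sum_zr_z\kappa_{xyz},\qquad E^a(x,y):=N\sum_ba_b\kappa_{xyb}.
\]

\begin{lem}\label{lem:hierarchy}
For almost every $t$ and every symmetric $f$ vanishing on the diagonal,
\begin{align}
\tfrac d{dt}\log z(t,h_t)&=U(m)-\sum_ba_bV_b,\label{eq:z}\\
\dot m_x&=-\sum_{y\sim x}\bigl[J_{xy}(m)-(q_{xy}-q_{yx})V_{xy}\bigr]+(\Gamma r)_x-\sum_ba_b\kappa_{xb},\label{eq:m}\\
\inn{f,\dot W^n}&=\inn{\cQ f,W^n}-\frac2N\sum_bs_bf_b-\inn{f,\chi(m)aW^n+W^na\chi(m)+VaW^n}\notag\\
&\qquad+\cE(f)+\inn{f,E^r-E^a}.\label{eq:W}
\end{align}
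Here $\cE$ is linear. If $\|\nabla_nh\|_\infty\le C$, then $|\cE(f)|\le C\sqrt M\,\inn{|\nabla^\circ f|,|W^n|}$.
\end{lem}

\begin{proof}
By integration by parts, the exponent in the weight of $\mu_t$ has differential $\mathring h\cdot\eta_t\,dt+h_{t-}\cdot d\eta_t$. Let $\mathcal L^h$ be the exclusion generator with rates $q_{xy}$. Dynkin's formula gives
\[
\tfrac d{dt}\log z(t,h_t)=\mu_t[U(\eta)],\qquad\tfrac d{dt}\mu_t[\varphi]=\mu_t[\mathcal L^h\varphi]+\operatorname{Cov}_{\mu_t}(\varphi,U(\eta)).
\]
Moreover, $\mathcal L^h\eta_x=-\sum_{z\sim x}J_{xz}(\eta)$, and
\begin{align*}
U(\eta)&=U(m)+r\cdot\omega-\sum_{b=\{z,z'\}}a_b\,\omega_z\omega_{z'},\\
J_{xz}(\eta)&=J_{xz}(m)+p_{xz}\omega_x-p_{zx}\omega_z-(q_{xz}-q_{zx})\omega_x\omega_z .
\end{align*}
This proves \eqref{eq:z} and \eqref{eq:m}.

Now take $\varphi=\omega_x\omega_y$ with $x\ne y$. Then
\[
\operatorname{Cov}_{\mu_t}(\varphi,U)=N^{-1}(E^r-E^a)(x,y)-(\Gamma a\Gamma)_{xy}.
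\]
A bond $\{x,z\}$ with $z\ne y$ contributes $p_{zx}V_{zy}-p_{xz}V_{xy}+(q_{xz}-q_{zx})\kappa_{xzy}$ to $\mu_t[\mathcal L^h\varphi]$, and similarly for bonds at $y$. If $x\sim y$, the bond $\{x,y\}$ contributes $(m_y-m_x)\mu_t[J_{xy}(\eta)]$. Together with the part $-\chi(m_x)a_{xy}\chi(m_y)$ of $-\Gamma a\Gamma$, this equals $-s_{xy}$. To see it, note that $m_x(1-m_y)$ and $m_y(1-m_x)$ have difference $m_x-m_y$ and product $\chi(m_x)\chi(m_y)$.

Summation by parts gives \eqref{eq:W} with
\[
\cE(f)=\frac1N\sum_x\sum_{z\sim x}\sum_{y\ne x,z}\bigl(f(x,y)-f(z,y)\bigr)(q_{xz}-q_{zx})\kappa_{xzy}.
\]
The bound on $\cE$ follows from Corollary~\ref{cor:closure}.
\end{proof}

\subsection{A uniform correlation estimate}

\begin{prop}\label{prop:apriori}
Fix $A>0$. If $t_*\in[0,T]$ and $\|\Phi\|+\|g\|_{\rm Lip}\le A$, then $M(\mu_{t_*,g})\le C_A\,\eps\log^3n$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $h$.} We solve backwards in time the finite-dimensional equation
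\begin{equation}\label{eq:char}
-dh_t=\cH(m_t,h_t)\,dt+\Phi(dt),\qquad h_{t_*}=g,
\end{equation}
where $m_t$ is the mean of $\mu_{t,h_t}$. For this choice, $r=0$. The right side is measurable in $t$ and locally Lipschitz in $h$, so a local solution exists.

Each summand of $\cH_x$ is increasing in $\theta_{xy}$ and vanishes at zero. If the path $m$ is frozen, the difference of two solutions therefore solves a linear equation governed by a Markov generator. Hence
\begin{equation}\label{eq:contraction}
\|h-\tilde h\|_\infty\le\|g-\tilde g\|_\infty+\|\Phi-\tilde\Phi\|.
\end{equation}
In particular $\|h\|_\infty\le A$, and the solution exists on $[0,t_*]$.

\emph{Step 2: gradient bounds.} We use a continuation argument in the manner of Amann and Crandall~\cite{AC}. In this step, norms are suprema over space and time. If $f$ is Lipschitz in time and vanishes for $t\ge t_*$, then Duhamel's formula on $[t,t+\tau]$ and \eqref{eq:heat} give
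\[
\|\nabla_nf\|\le C\tau^{-1/2}\|f\|+C\tau^{1/2}\|(\partial_t+\tfrac12\Delta_n)f\|\qquad\text{for all }\tau>0.
\]
Thus $\|\nabla_nf\|^2\le C\|f\|\,\|(\partial_t+\frac12\Delta_n)f\|$.

Freeze $m$. For $\lambda\in[0,1]$, let $h^\lambda$ solve \eqref{eq:char} with data $(\lambda g,\lambda\Phi)$, and put $G_\lambda:=\|\nabla_nh^\lambda\|$. Let $l$ solve \eqref{eq:char} with $\cH$ replaced by $\frac12\Delta_n$, so that $\|l\|+\|\nabla_nl\|\le C$. We have $|\cH(m,h^\lambda)-\frac12\Delta_nh^\lambda|\le CG_\lambda^2$. By \eqref{eq:contraction}, $f:=h^{\lambda+\tau}-h^\lambda-\tau l$ satisfies $\|f\|\le C\tau$. Therefore
\[
G_{\lambda+\tau}\le G_\lambda+C\tau+C\sqrt\tau\,(G_{\lambda+\tau}+G_\lambda).
\]
Starting from $G_0=0$ and taking finitely many small steps, we get $\|\nabla_nh\|=G_1\le C$.

Consequently $a\le C$ and $|q-\frac{n^2}2|+|p-\frac{n^2}2|\le Cn$. By Corollary~\ref{cor:closure}, equation \eqref{eq:m} is the discrete heat equation with a bounded source plus the discrete divergence of a bounded field. The measure $\mu_0$ is a product measure with $\|m_0\|_{\rm Lip}\le C$. By \eqref{eq:heat}, $\|\nabla_nm\|\le C\log n$. Hence $|s_b|\le C\log^2n$.

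\emph{Step 3: two-particle estimates.} Let $P_t(\mathbf x,\mathbf y)$ be the transition kernel of $\cQ^0$ on two-point sets. By negative correlation, $P_t(\mathbf x,\{u,u'\})\le k_t(u)k_t(u')$, where $k_t$ is the mean occupation. It has total mass $2$ and satisfies $k_t\le C(N^{-1}+(1+n^2t)^{-d/2})$. It follows that
\begin{equation}\label{eq:hit}
\int_0^T\sum_bP_t(\mathbf x,b)\,dt\le C\eps\log n .
\end{equation}
It also follows that the relative entropy $H(t)$ of $P_t(\mathbf x,\cdot)$ with respect to the uniform measure is at most $C+d\log^+(1/t)$.

Let $\gamma_{\mathbf x}(t):=\sum_{\mathbf y}|\nabla^\circ P_t(\mathbf x,\cdot)|(\mathbf y)$. The Cauchy--Schwarz inequality and
\[
\frac{(u-u')^2}{u+u'}\le(u-u')(\log u-\log u')
\]
give $\gamma_{\mathbf x}^2\le-CH'$. Integrating by parts, we get $\int_0^Tt^{1/2}\gamma_{\mathbf x}^2\,dt\le C$. Hence
\begin{equation}\label{eq:grad}
\sup_{\mathbf x}\int_0^Te^{-\lambda t}(1+\gamma_{\mathbf x}(t))\,dt\le C\lambda^{-1/4},\qquad\lambda\ge1.
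\end{equation}

\emph{Step 4: conclusion.} Test \eqref{eq:W} at time $u$ with $f=\frac N2P_{t-u}(\mathbf x,\cdot)$, and integrate over $u\in[0,t]$. We have $V_0=0$ and $E^r=0$. The off-diagonal entries of $aV$, $VaV$ and $E^a/N$ are $O(M)$, by Lemma~\ref{lem:analytic} and Corollary~\ref{cor:closure}. The terms $\cQ-\cQ^0$ and $\cE$ contribute at most $C\gamma_{\mathbf x}(t-u)M_u$. With \eqref{eq:hit}, this gives
\[
|V_t(\mathbf x)|\le C\eps\log^3n+C\int_0^t(1+\gamma_{\mathbf x}(t-u))M_u\,du .
\]
By \eqref{eq:grad}, a large fixed $\lambda$ yields $\sup_te^{-\lambda t}M_t\le C\eps\log^3n$.
\end{proof}

\begin{cor}\label{cor:smooth}
Under the same assumptions, the cumulants of $\mu_{t_*,g}$ satisfy, for every bond $b$,
\[
\Bigl|\sum_xu_x\kappa_{xb}\Bigr|\lesssim\eps\|u\|_{\rm Lip},\qquad
\Bigl|\sum_{x,y}u_xu'_y\kappa_{xyb}\Bigr|\lesssim\eps\|u\|_{\rm Lip}\|u'\|_{\rm Lip}.
\]
\end{cor}

\begin{proof}
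By polarization, we may take $u=u'$ real with $\|u\|_{\rm Lip}\le1$. The two sums are the first two derivatives at zero of $\psi(s):=V_b(\mu_{t_*,g+su})$. On $[-1,1]$, Proposition~\ref{prop:apriori} gives $|\psi|\lesssim\eps$, and Lemma~\ref{lem:analytic} gives $|\psi^{(k)}|\le C_k$. By the Landau--Kolmogorov inequality, $|\psi'(0)|+|\psi''(0)|\lesssim\eps^{1-2/k}$ for every $k\ge3$.
\end{proof}

\subsection{The macroscopic equations}

\begin{prop}\label{prop:mft}
For every $\Phi\in\fM$, the system \eqref{eq:mft} has a unique solution in $L^\infty_tC^5\times L^\infty_tC^6$ with $0<\varrho<1$. Its norm is bounded on bounded sets of $\fM$. It depends smoothly on $\Phi$ as an element of $L^\infty_tC^2\times L^\infty_tC^3$, so $\Lambda,\Lambda_1,\Theta$ are smooth. Moreover,
\[
D\Lambda(\Phi)[\Psi]=\inn{\Psi,\varrho^\Phi},\qquad D^2\Lambda(\Phi)[\Psi,\Psi]\ge0,
\]
and the inequality is strict unless $\Psi$ is constant in space.
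\end{prop}

\begin{proof}
Put $l_t:=\int_{(t,T]}e^{(s-t)\Delta/2}\Phi(ds)$. The mild form of \eqref{eq:mft} is
\begin{equation}\label{eq:mild}
\begin{aligned}
h_t-l_t&=\frac12\int_t^Te^{(s-t)\Delta/2}\bigl(\chi'(\varrho)|\nabla h|^2\bigr)_s\,ds,\\
\varrho_t&=e^{t\Delta/2}\varrho_0-\int_0^t\operatorname{div}e^{(t-s)\Delta/2}\bigl(\chi(\varrho)\nabla h\bigr)_s\,ds,
\end{aligned}
\end{equation}
with $\varrho_0$ determined by $h_{0-}$.

For existence, take $(m,h,l)$ from the proof of Proposition~\ref{prop:apriori}, with $t_*=T$ and $g=0$. By Duhamel's formula and \eqref{eq:heat}, the functions $m$, $h-l$ and $\nabla_n(h-l)$ are equicontinuous in space and time. Along a subsequence they converge uniformly. Since $M\to0$, the terms containing $V$ and $\kappa$ in \eqref{eq:m} disappear in the limit. We obtain a solution of \eqref{eq:mild} with $\nabla h$ bounded and $0\le\varrho\le1$.

If $\varrho,\nabla h\in L^\infty_tC^\alpha$ with $\alpha\le\frac92$, then \eqref{eq:mild} gives $\varrho,\nabla h\in L^\infty_tC^{\alpha+1/2}$. This proves the regularity and the bounds. Since $\operatorname{div}(\chi\nabla h)=\chi'\nabla h\cdot\nabla\varrho+\varrho(1-\varrho)\Delta h$, the maximum principle gives $0<\varrho<1$.

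For uniqueness, we use the Lasry--Lions identity~\cite{LaLi}. Let bars denote differences of two solutions, and let $(\varrho^\theta,h^\theta)$ interpolate linearly between them. Differentiating $\inn{\bar\varrho_t,\bar h_t}$ gives
\begin{equation}\label{eq:LL}
\inn{\bar\Phi,\bar\varrho}=\inn{\bar\varrho_0,\bar h_{0-}}+\int_0^1\!\!\iint\bigl[\chi(\varrho^\theta)|\nabla\bar h|^2+|\nabla h^\theta|^2\bar\varrho^2\bigr]\,d\theta .
\end{equation}
All terms on the right are nonnegative. If $\bar\Phi=0$, then $\bar\varrho_0=0$ and $\nabla\bar h=0$. The forward equation gives $\bar\varrho=0$, and then the backward equation gives $\bar h=0$.

Regard \eqref{eq:mild} as a smooth fixed point equation for $(\varrho,h-l)\in C_tC^2\times C_tC^3$. The differential of its right side is compact, since it gains half a derivative in space and produces functions that are Lipschitz in time with values in $C^0$. By the linearized form of \eqref{eq:LL}, this differential has no nonzero fixed vector. The Fredholm alternative and the implicit function theorem give smooth dependence on $\Phi$.

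Finally, let bars denote derivatives in the direction $\Psi$. Differentiating $\inn{\varrho_t,\bar h_t}$ gives
\[
\inn{\varrho_0,\bar h_{0-}}=\inn{\Psi,\varrho}-\iint\bigl(\varrho\bar\varrho|\nabla h|^2+\varrho^2\nabla h\cdot\nabla\bar h\bigr).
\]
This says that $D\Lambda(\Phi)[\Psi]=\inn{\Psi,\varrho}$. Hence $D^2\Lambda(\Phi)[\Psi,\Psi]=\inn{\Psi,\bar\varrho}$, which is nonnegative by the linearized identity. If it vanishes, then $\nabla\bar h=0$ and $\bar\varrho=0$ as before, so $\Psi=-d\bar h$ is constant in space.
\end{proof}

\section{Expansion of the Laplace functional}\label{sec:expansion}

From now on, $h$ in Lemma~\ref{lem:hierarchy} is the restriction of $h^\Phi$ to the lattice. Then $m_0=\varrho_0$ and $V_0=0$. Proposition~\ref{prop:apriori} gives $M\lesssim\eps$ at all times, and Corollary~\ref{cor:smooth} applies. All estimates below are uniform in $t$ and on bounded sets of potentials. We assume $d\le3$ until the last paragraph of the section.

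\subsection{The mean density}

Let $\bar m:=m-\varrho$ and $s^{(j)}(x):=s_{x,x+e_j/n}$. Taylor's formula and \eqref{eq:mft} give
\begin{equation}\label{eq:consistency}
r=-a\bar m+O(n^{-2}),\qquad\partial_t\varrho(x)=-\sum_{y\sim x}J_{xy}(\varrho)+O(n^{-2}).
\end{equation}

\begin{lem}\label{lem:mean}
One has
\begin{gather*}
\|\bar m\|_2\lesssim\eps^{9/10},\qquad\|\bar m\|_{H^1}\lesssim\eps^{7/10},\\
\|s^{(j)}-\tfrac12\sigma_j(\cdot+\tfrac{e_j}{2n})\|_2\lesssim\eps^{13/20},\qquad\|\one_{x\ne y}E^r\|_2\lesssim\eps^{3/20}.
\end{gather*}
In particular, $\|\bar m\|_\infty^2\le N\|\bar m\|_2^2\to0$.
\end{lem}

\begin{proof}
Let $f_x:=\sum_ba_b\kappa_{xb}$. By Corollaries~\ref{cor:closure} and~\ref{cor:smooth}, $\|f\|_2\lesssim\sqrt\eps$ and $|\hat f(k)|\lesssim\eps\inn k$. Splitting the frequencies at $|k|=L$, we find
\begin{equation}\label{eq:split}
\|f\|_{H^{-1}}^2\lesssim\eps^2L^d+\eps L^{-2},\qquad\|f\|_{H^{-2}}^2\lesssim\eps^2L+\eps L^{-4}.
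\end{equation}
For $L=\eps^{-1/5}$, the right sides are $O(\eps^{7/5})$ and $O(\eps^{9/5})$.

Subtract \eqref{eq:consistency} from \eqref{eq:m}. We have
\[
J_{xy}(m)-J_{xy}(\varrho)=\tfrac{n^2}2(\bar m_x-\bar m_y)+O\bigl(n|\bar m_x|+n|\bar m_y|\bigr),
\]
and $\Gamma a$ is bounded on $L^2$. The term containing $V$ is a divergence with $H^{-1}$ norm $O(M)$. Hence $\bar m$ solves an equation as in Lemma~\ref{lem:duhamel}, with forcing $-f$ plus a term of $H^{-1}$ norm $\lesssim\eps$. This proves the first two bounds.

For $y=x+e_j/n$, the bracket in the definition of $s_{xy}$, multiplied by $n$, equals
\[
(\chi(\varrho)\partial_jh-\partial_j\varrho)\bigl(x+\tfrac{e_j}{2n}\bigr)+O\bigl(n^{-2}+|\bar m_x|+|\bar m_y|+n|\bar m_x-\bar m_y|\bigr).
\]
The term of $s_{xy}$ containing $V$ has $L^2$ norm $O(M)$. Since $\|u^2\|_2\le\sqrt N\|u\|_2^2$, the third quantity is $\lesssim\eps^{7/10}+\eps^{-3/4}\eps^{7/5}$, as claimed.

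Finally, put $\tilde r_x:=|r_x|+\sum_zc_{xz}|r_z|$. Corollary~\ref{cor:closure} gives
\begin{equation}\label{eq:Er}
|E^r(x,y)|\le N\sqrt{c_{xy}}\,(\tilde r_x+\tilde r_y),\qquad x\ne y.
\end{equation}
Hence $\|\one_{x\ne y}E^r\|_2^2\le CN\|r\|_2^2\lesssim\eps^{3/10}$.
\end{proof}

\subsection{The macroscopic covariance}

Let $\bar p$ and $\bar\cQ$ be $p$ and $\cQ$ with $m$ replaced by $\varrho$. For a unit lattice vector $e$ and $z=x+e/n$,
\begin{equation}\label{eq:p}
\bar p_{xz}=\tfrac{n^2}2+\tfrac n2\,e\cdot(\chi'(\varrho)\nabla h)(x)+O(1),\qquad|p_{xz}-\bar p_{xz}|\le Cn|\bar m_z|.
\end{equation}
Let $\cA^0$ be $\cA$ without its zero-order terms. For symmetric $f\in C^3$, the function $\bar\cQ f$ is bounded uniformly in $n$ and converges to $\cA^0f$ off the diagonal. Indeed, the two moves omitted when $x\sim y$ add up to
\[
\tfrac{n^2}2\bigl(f(x,x)+f(y,y)-2f(x,y)\bigr)+O(1)=O(1).
\]

\begin{prop}\label{prop:W}
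Equation \eqref{eq:riccati} has a unique weak solution $W\in C([0,T];L^2)$, and $W^n\to W$ in this space.
\end{prop}

\begin{proof}
We apply \eqref{eq:W} to $f\one_{x\ne y}$ for an arbitrary symmetric $f$, and bring it into the form of Lemma~\ref{lem:duhamel}. The contributions of $\cQ-\cQ^0$, of $\cE$ and of the three matrix products are at most $C\|f\|_{H^1}\|W^n\|_2$, because $a$ and $V$ have bounded operator norms. Fix $\beta\in(\frac32,2)$ close to $2$. We estimate the other terms in $H^{-\beta}$.

The source term is bounded, by \eqref{eq:trace} and Lemma~\ref{lem:mean}. The term $E^r$ tends to zero by the same lemma.

Off the diagonal, $(\cQ^0-\frac12\Delta_n)f$ is a mixed second difference quotient of $f$, restricted to $x\sim y$. Its contribution is at most
\[
C\|f\|_{H^2}\|\one_{x\sim y}W^n\|_2\le C\sqrt NM\|f\|_{H^2}\lesssim\eps^{1/4}n^{2-\beta}\|f\|_{H^\beta}.
\]

By Corollary~\ref{cor:closure}, $\|E^a\|_2\le C(NM+\sqrt{NM})\lesssim N\eps$. By Corollary~\ref{cor:smooth},
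\begin{equation}\label{eq:Ea}
|\inn{u\otimes u',E^a}|\lesssim\eps\|u\|_{\rm Lip}\|u'\|_{\rm Lip}.
\end{equation}
Splitting the frequencies at $L=\eps^{-3/10}$ gives
\[
\|E^a\|_{H^{-2}}\lesssim\eps L^d+N\eps L^{-2}\lesssim\eps^{1/10}.
\]
By \eqref{eq:inverse}, $E^a\to0$ in $H^{-\beta}$. Its diagonal part has $H^{-\beta}$ norm $O(\sqrt M)$, by Corollary~\ref{cor:closure} and \eqref{eq:trace}.

Lemma~\ref{lem:duhamel} now bounds $W^n$ in $L^\infty_tH^\alpha$ for some $\alpha>0$. The equation then bounds $\dot W^n$ in $L^\infty_tH^{-2}$. So $(W^n)$ is relatively compact in $C([0,T];L^2)$.

The operators $a$ converge strongly to multiplication by $|\nabla h|^2$. For smooth $f$, we have $\frac2N\sum_bs_bf_b\to\int\sigma(x)f(x,x)\,dx$ and $\cE(f)\to0$. Hence every limit point solves \eqref{eq:riccati}. Uniqueness follows from the continuum version of Lemma~\ref{lem:duhamel}, since the quadratic term is locally Lipschitz on $L^2$.
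\end{proof}

\subsection{The nearest-neighbour correlation term}

Let $\vartheta$ be a smooth radial cutoff, equal to $1$ for $|x|\le\frac18$ and to $0$ for $|x|\ge\frac14$. On $\Td$ and $\Tnd\setminus\{0\}$, respectively, define
\[
G:=\vartheta\cG,\qquad G_j^n(x):=\vartheta(x)\Bigl(n^{d-2}\mathsf g_j(nx)+\one_{d=2}\frac{\log n}{2\pi}\Bigr).
\]
By Lemma~\ref{lem:green}, $G_j^n(x)=G(x)+O(n^{-2}|x|^{-d})$. Let $\ell(x)$ be $1$, $1+|\log|x||$ or $|x|^{2-d}$, according as $d=1$, $d=2$ or $d\ge3$. Then $|G_j^n|\le C\ell$. The difference quotients of $G_j^n$ are $O(|x|^{1-d})$ and converge to the derivatives of $G$ away from zero. For $d\le3$, the function $\ell$ is square integrable.

\begin{prop}\label{prop:loop}
The limit \eqref{eq:D} exists, and
\[
-\int_0^T\sum_ba_bV_b\,dt=\frac12\sum_{i,j}G_j^n\Bigl(\frac{e_i}n\Bigr)\iint\sigma_i(\partial_jh)^2+\cD(\Phi)+o(1).
\]
\end{prop}

\begin{proof}
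Put $\alpha_j(x,y):=\frac14[(\partial_jh)^2(x)+(\partial_jh)^2(y)]$ and $\alpha:=\sum_j\alpha_j$. Define the symmetric kernels
\[
K^n:=\one_{x\ne y}\sum_j\alpha_j\,G_j^n(x-y),\qquad K:=\alpha\,G(x-y),\qquad K^{(L)}:=\alpha\,(G*\jmath_L)(x-y).
\]
They have bounded variation in time and vanish at $T$. By dominated convergence, $K^n\to K$ and $K^{(L)}\to K$ as $L^2$-valued functions of bounded variation.

\emph{Step 1: the parametrix.} The moves $x\to x+e/n$ and $y\to y-e/n$ change $w=x-y$ in the same way. They are either both allowed or both forbidden. Therefore
\[
\bar\cQ(\alpha_jG_j^n)=G_j^n\,\bar\cQ\alpha_j+\sum_{e:\,w+e/n\ne0}A_{j,e}\bigl(G_j^n(w+\tfrac en)-G_j^n(w)\bigr),
\]
where
\[
A_{j,e}:=\bar p_{x,x+e/n}\,\alpha_j(x+\tfrac en,y)+\bar p_{y,y-e/n}\,\alpha_j(x,y-\tfrac en).
\]
By \eqref{eq:p}, $A_{j,e}=n^2\alpha_j+\frac n2e\cdot\mathbf w_j+O(1)$, with
\[
\mathbf w_j:=(\nabla_x-\nabla_y)\alpha_j+\bigl[(\chi'(\varrho)\nabla h)(x)-(\chi'(\varrho)\nabla h)(y)\bigr]\alpha_j=O(|x-y|).
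\]
The vanishing of $\mathbf w_j$ on the diagonal compensates the singularity of the gradient of $G_j^n$. Lemma~\ref{lem:green} thus gives
\begin{equation}\label{eq:parametrix}
\bar\cQ K^n=-\frac N2\sum_j\alpha_j\one_{x-y=\pm e_j/n}+\mathcal R^n,\qquad|\mathcal R^n|\le C\ell(x-y).
\end{equation}
Moreover, $\mathcal R^n$ converges pointwise to the function $\mathcal R$ that equals $\cA^0K$ off the diagonal. No second differences of $\mathsf g_j$ are needed here, since $\mathsf g_j$ is harmonic where $\vartheta$ varies. Hence $\mathcal R^n\to\mathcal R$ in $L^2$.

For a bond in direction $j$, we have $(\alpha_j)_b=a_b+O(n^{-2})$. Pairing the first term of \eqref{eq:parametrix} with $W^n$ therefore gives $-\sum_ba_bV_b+O(Nn^{-2}M)$, and the error tends to zero.

\emph{Step 2: the error terms.} We have $|\nabla^\circ K^n|\le C|x-y|^{1-d}$. The lattice $L^2$ norm of $|w|^{1-d}\one_{w\ne0}$ is $\lesssim\eps^{-1/4}$. By Lemma~\ref{lem:hierarchy} and \eqref{eq:p},
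\[
|\cE(K^n)|+|\inn{(\cQ-\bar\cQ)K^n,W^n}|\lesssim\bigl(\sqrt M+\|\bar m\|_2\bigr)\eps^{-1/4}\|W^n\|_2\lesssim\eps^{1/4}.
\]
By Lemma~\ref{lem:mean}, $\inn{K^n,E^r}\to0$.

To treat $E^a$, take a large $L\le n$ and write
\[
\inn{K^n,E^a}=\inn{\one_{x\ne y}(K^n-K^{(L)}),E^a}+\inn{K^{(L)},E^a}-\inn{\one_{x=y}K^{(L)},E^a}.
\]
By the mean value property of $\cG$, we have $G*\jmath_L-G=O(L^{-2})$ for $|w|\ge C/L$. The region $0<|w|\le C/L$ contributes $\lesssim L^{-2}$ to the lattice $L^1$ norms of both $G$ and $G*\jmath_L$. Hence $\|\one_{x\ne y}(K^n-K^{(L)})\|_1\lesssim L^{-2}$, while $|E^a|\lesssim N\eps$ off the diagonal.

For the second term, expand $G*\jmath_L$ in a Fourier series and apply \eqref{eq:Ea} to each mode. Since $-\Delta G-\delta$ is smooth, $|\hat G(k)|\le C\inn k^{-2}$, and so $\sum_k\inn k^2|\widehat{G*\jmath_L}(k)|\le CL^d$. For the third term, use Corollary~\ref{cor:closure}. Altogether,
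\begin{equation}\label{eq:KEa}
|\inn{K^n,E^a}|\lesssim N\eps L^{-2}+\eps L^d+\sqrt\eps\,\|G*\jmath_L\|_\infty .
\end{equation}
Since $\|G*\jmath_L\|_\infty\le CL$, the choice $L=\eps^{-3/10}$ gives the bound $\eps^{1/10}$.

\emph{Step 3: the source.} We have $|G_j^n(e_i/n)|\lesssim\eps^{-1/2}$. Lemma~\ref{lem:mean} and the midpoint rule give
\[
\frac2N\sum_bs_bK^n_b=\frac12\sum_{i,j}G_j^n\Bigl(\frac{e_i}n\Bigr)\int_{\Td}\sigma_i(\partial_jh)^2,
\]
up to an error $\lesssim\eps^{3/20}$.

\emph{Step 4: the limit.} Since $W_0^n=0$ and $K_T^n=0$,
\begin{equation}\label{eq:parts}
0=\int_0^T\inn{K^n,\dot W^n}\,dt+\int_{(0,T]}\inn{dK^n,W^n}.
\end{equation}
Insert \eqref{eq:W}, and use Steps 1--3 and Proposition~\ref{prop:W}. We obtain the asserted expansion, with $\cD(\Phi)$ replaced by
\begin{equation}\label{eq:Dformula}
-\int_{(0,T]}\inn{dK,W}-\int_0^T\bigl[\inn{\mathcal R+(\cA-\cA^0)K,W}-\inn{K,W|\nabla h|^2W}\bigr]dt .
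\end{equation}

It remains to identify this number. The continuum version of Step 1 gives $\cA^0K^{(L)}=-\alpha\,\jmath_L(x-y)+\mathcal R^{(L)}$, where $|\mathcal R^{(L)}|\le C\ell(x-y)$ and $\mathcal R^{(L)}\to\mathcal R$ in $L^2$. Testing \eqref{eq:riccati} with $K^{(L)}$ shows that
\[
-\int_0^T\inn{\alpha\,\jmath_L(x-y),W}\,dt-\frac12(G*\jmath_L)(0)\iint\sigma|\nabla h|^2
\]
converges to \eqref{eq:Dformula}. By the symmetry of $W$, this is the expression in \eqref{eq:D}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Since $U$ is quadratic, \eqref{eq:consistency} and Lemma~\ref{lem:mean} give
\begin{equation}\label{eq:U}
|U(m)-U(\varrho)|\le CN\bigl(n^{-2}\|\bar m\|_2+\|\bar m\|_2^2\bigr)\to0 .
\end{equation}
Hence, by \eqref{eq:z},
\[
\log Z_n(\Phi)=\sum_x\log\bigl(1-\varrho_*+\varrho_*e^{h_{0-}}\bigr)(x)+\int_0^TU(\varrho)\,dt-\int_0^T\sum_ba_bV_b\,dt+o(1).
\]
A bond $\{x,y\}$ with $y=x+e_j/n$ contributes to $U(\varrho)$ the amount
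\[
\tfrac{n^2}2\bigl[(\cosh\theta_{xy}-1)(\varrho_x+\varrho_y-2\varrho_x\varrho_y)-(\varrho_y-\varrho_x)\sinh\theta_{xy}\bigr].
\]
Expand at the midpoint, writing primes for $\partial_j$ and $\chi=\chi(\varrho)$. The result is
\begin{multline*}
\tfrac12(\chi h'^2-h'\varrho')+\frac1{48n^2}\Bigl[-h'\varrho'''-h'''\varrho'-4h'^3\varrho'+2\chi(h'h'''+h'^4)\\
+3h'^2\bigl((1-2\varrho)\varrho''+2\varrho'^2\bigr)\Bigr]+O(n^{-4}).
\end{multline*}
The lattice average of a $C^k$ function on $\Td$ differs from its integral by $O(n^{-k})$, by Jackson's theorem. We use this with $k=4$ for the leading terms and with $k=2$ for the bracket. Insert $\mathring h=-\frac12\Delta h-\frac12(1-2\varrho)|\nabla h|^2$ and $(1-2\varrho)\varrho''=\partial_j^2(\chi(\varrho))+2\varrho'^2$, and integrate by parts. The first two terms of $\log Z_n(\Phi)$ become
\[
n^d\Lambda(\Phi)+n^{d-2}\mathcal K(\Phi)+O(n^{d-4}).
\]
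Since $G_j^n(e_i/n)=n^{d-2}\mathsf g_{ij}+\one_{d=2}\frac{\log n}{2\pi}$ for $n\ge8$, Proposition~\ref{prop:loop} gives \eqref{eq:main}.

Now let $\Phi_n\to\Phi$ in $\fM$. By Proposition~\ref{prop:mft}, the corresponding solutions are bounded in $L^\infty_t(C^5\times C^6)$ and converge in $L^\infty_t(C^2\times C^3)$. By \eqref{eq:mft}, the measures $dh$ converge in total variation with values in $C^1$. All passages to the limit above therefore remain valid. Thus the quantity
\[
\log Z_n-n^d\Lambda-n^{d-2}\Lambda_1-\one_{d=2}\Theta\log n,
\]
evaluated at $\Phi_n$, converges to $\cD(\Phi)$. This gives the continuity of $\cD$ and the uniformity on compact sets.

Finally, let $d\ge4$ and take $L=n^c$ with $c>0$ small. The first bound in \eqref{eq:split} holds in every dimension and gives $\|\bar m\|_{H^1}\lesssim n^{-1-c}$. Hence the bound in \eqref{eq:U} is $o(n^{d-2})$, and $s^{(j)}\to\frac12\sigma_j$ in $L^1$. We use \eqref{eq:parametrix} and \eqref{eq:parts} again, with the following bounds.
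\begin{itemize}
\item The kernels $W^n$, $aW^n$ and $VaW^n$ are bounded in $L^1$ and are $\lesssim n^{d-2}$ in $L^\infty$. Splitting at $|x-y|=1/L$, their pairings with kernels of size $O(\ell)$ are $\lesssim n^{d-2}L^{-2}+L^{d-2}$.
\item Since $|w|^{1-d}$ is integrable, the terms $\cE$ and $\cQ-\bar\cQ$ contribute $\lesssim n^{d-3}$.
\item By \eqref{eq:Er}, $|\inn{K^n,E^r}|\le CN\sqrt M\|r\|_2\lesssim n^{d-2-c}$.
\item By \eqref{eq:KEa}, $|\inn{K^n,E^a}|\lesssim n^{d-2}L^{-2}$.
\end{itemize}
All these terms are $o(n^{d-2})$. Only the source term contributes at order $n^{d-2}$, which completes the proof.\qed

\section{Sharp asymptotics on path space}\label{sec:laplace}

Let $d\le3$. Fix $\Phi$, write $\varrho=\varrho^\Phi$ and $\Sigma[\Psi,\Psi']:=D^2\Lambda(\Phi)[\Psi,\Psi']$, and put
\[
\zeta:=\sqrt N(\pi^n-\varrho),\qquad\Omega_\delta:=\Bigl\{\sup_t\|\pi^n_t-\varrho_t\|_{(C^6)^*}\le\delta\Bigr\}.
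\]
We abbreviate $\Sigma[\Psi]:=\Sigma[\Psi,\Psi]$ and $B[\zeta]:=\inn{\zeta,B\zeta}_\cX$.

Skorokhod convergence to a continuous path is uniform. Hence $\inn{\Phi,\cdot}$ and every admissible $F$ are continuous at each path of finite rate, and Varadhan's lemma applies to them. In particular, $\Lambda(\Phi)=\max(\inn{\Phi,\cdot}-I)$. Any maximizer is a subgradient of $\Lambda$ at $\Phi$, so it equals $\varrho^\Phi$ by Proposition~\ref{prop:mft}. It follows that $\p^\Phi(\Omega_\delta^c)$ is exponentially small in $N$.

\subsection{Gaussian estimates under the tilted measure}

We have
\[
\log\E^\Phi e^{\inn{\Psi,\zeta}}=\log Z_n(\Phi+\Psi/\sqrt N)-\log Z_n(\Phi)-\sqrt N\inn{\Psi,\varrho}.
\]
The functions $\Lambda,\Lambda_1,\Theta$ are smooth, and $n^{d-2}+\log n=o(\sqrt N)$. Theorem~\ref{thm:linear} therefore gives
\begin{equation}\label{eq:clt}
\log\E^\Phi e^{\inn{\Psi,\zeta}}\to\tfrac12\Sigma[\Psi],\qquad\Psi\in\fM .
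\end{equation}
The remainder in \eqref{eq:main} tends to zero along every sequence converging to $\Phi$. It is thus uniformly small in a neighbourhood of $\Phi$ for large $n$. Consequently, for every $\tau>0$ there is $\delta_\tau\in(0,1)$ such that, for large $n$,
\begin{equation}\label{eq:subgauss}
\log\E^\Phi e^{\inn{\Psi,\zeta}}\le1+\tfrac12\Sigma[\Psi]+\tau\|\Psi\|^2,\qquad\|\Psi\|\le\delta_\tau\sqrt N .
\end{equation}

\begin{lem}\label{lem:ui}
Fix $C_0$. For each $n$, consider the finite measures $Q$ such that $Q[e^{\inn{\Psi,\zeta}}]\le C_0\E^\Phi e^{\inn{\Psi,\zeta}}$ whenever $\|\Psi\|\le\sqrt N$. The following statements hold uniformly in $Q$, for large $n$.
\begin{enumerate}
\item[(i)] There are finite-rank orthogonal projections $\Pi_l\to\id$ on $\cX$ (strongly) with this property. For every $K>0$ and all large $l$, there is $\delta>0$ such that
\[
Q\bigl[e^{K\|(\id-\Pi_l)\zeta\|^2};\Omega_\delta\bigr]\le3eC_0.
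\]
\item[(ii)] The operator $\Sigma$ is of trace class. If $B$ is bounded and symmetric with $\Sigma^{1/2}B\Sigma^{1/2}<\id$, then $Q[e^{B[\zeta]/2};\Omega_\delta]\le C$ for some $\delta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(\varsigma_k)_{k\in\Z^d}$ be the real trigonometric basis. Divide $[0,T]$ into $l$ equal intervals. Let $\nu_t$ be the normalized restriction of $\nu$ to the interval containing $t$. The projection $\Pi_l$ keeps the modes $|k|\le l$ and averages them with respect to $\nu_t$. Then
\begin{gather*}
\|(\id-\Pi_l)\zeta\|^2=\sum_k\inn k^{-7/2}\int\inn{\Psi_{k,t},\zeta}^2\,\nu(dt),\\
\Psi_{k,t}:=\inn k^{-25/4}\varsigma_k\,(\delta_t-\one_{|k|\le l}\,\nu_t).
\end{gather*}
The weights have finite total mass, and $\|\Psi_{k,t}\|\le C\inn k^{-1/4}$. By Proposition~\ref{prop:mft} and \eqref{eq:mft}, the derivative of $\varrho^\Phi$ in a direction $\Psi$ is Lipschitz in time, with constant $C\|\Psi\|$. Hence $\Sigma[\Psi_{k,t}]\le Cl^{-1/2}$ for all $k$ and $t$.

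Let $\tau>0$, and let $l$ be large and $\delta$ small. Put $Y:=\inn{\Psi_{k,t},\zeta}$, so that $|Y|\le C\delta\sqrt N$ on $\Omega_\delta$. Chernoff's bound and \eqref{eq:subgauss} give
\[
Q(|Y|\ge y;\Omega_\delta)\le2eC_0e^{-y^2/(2\tau)},\qquad y\ge0.
\]
Thus $Q[e^{Y^2/(4\tau)};\Omega_\delta]\le3eC_0$. For $\tau$ small in terms of $K$, Jensen's inequality proves (i).

(ii) Part (i) for $Q=\p^\Phi$, together with \eqref{eq:clt} and Fatou's lemma, shows that $\operatorname{Tr}\Sigma<\infty$. Choose $p>1$ and $\tau>0$ such that $B':=p(B+\tau)$ still satisfies $\Sigma^{1/2}B'\Sigma^{1/2}<\id$. We have
\[
B[\zeta]\le(B+\tau)[\Pi_l\zeta]+C_\tau\|(\id-\Pi_l)\zeta\|^2 .
\]
By H\"older's inequality and (i), it suffices to bound $Q[e^{B'[\Pi_l\zeta]/2};\Omega_\delta]$ for one large $l$.

The operators $\Sigma^{1/2}\Pi_lB'\Pi_l\Sigma^{1/2}$ converge in norm as $l\to\infty$. So for large $l$ and small $\tau'>0$, the matrix $A:=\Pi_l\Sigma\Pi_l+\tau'$ on the range of $\Pi_l$ satisfies $\Pi_lB'\Pi_l<A^{-1}$. Tile this range by unit cubes. For a cube with centre $y$ that meets $\Pi_l\zeta(\Omega_\delta)$, apply \eqref{eq:subgauss} with $\Psi=A^{-1}y$, which is allowed for small $\delta$. The $Q$-measure of the event that $\Pi_l\zeta$ lies in this cube is at most
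\[
C\exp\bigl(-\tfrac12\inn{y,A^{-1}y}+C|y|\bigr).
\]
Summing over the cubes proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}

Let $\varrho$ be the maximizer, and let $I(\gamma)<\infty$. Compare $\varrho$ with $\varrho+\tau(\gamma-\varrho)$ and let $\tau\downarrow0$. By the convexity of $I$, we get $\inn{\Phi,\gamma-\varrho}\le I(\gamma)-I(\varrho)$. Hence $\varrho=\varrho^\Phi$ and $\Lambda(\Phi)=\inn{\Phi,\varrho}-I(\varrho)$.

Put $T_n:=N[F(\pi^n)-F(\varrho)-\inn{\Phi,\pi^n-\varrho}]$. Theorem~\ref{thm:linear} gives
\[
\E e^{NF(\pi^n)}=e^{N[F(\varrho)-I(\varrho)]+R_n(\Phi)+o(1)}\,\E^\Phi e^{T_n}.
\]
The maximizer is unique and $R_n=o(N)$. By the large deviation upper bound, $\E^\Phi[e^{T_n};\Omega_\delta^c]\to0$ for every $\delta>0$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|T_n-\tfrac12B[\zeta]|\le w(\|\zeta\|/\sqrt N)\,\|\zeta\|^2,\qquad w(0+)=0 .
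\end{equation}

By \eqref{eq:clt} and Lemma~\ref{lem:ui}(i), $\zeta$ converges in law in $\cX$, under $\p^\Phi$, to $\xi\sim\mathcal N(0,\Sigma)$. Apply Lemma~\ref{lem:ui}(ii) to $p(B+\tau)$, with $p>1$ close to one and $\tau$ small. By \eqref{eq:taylor}, $e^{T_n}\one_{\Omega_\delta}$ is then bounded in $L^p$ for small $\delta$. Therefore, for every bounded continuous $g$,
\[
\E^\Phi[e^{T_n}g(\zeta)]\to\E[e^{B[\xi]/2}g(\xi)].
\]
The measure $e^{B[\xi]/2}\mathcal N(0,\Sigma)(d\xi)$ equals $\det(\id-\Sigma B)^{-1/2}\mathcal N(0,(\id-\Sigma B)^{-1}\Sigma)$. Both assertions follow.\qed

\subsection{Proof of Theorem~\ref{thm:events}}

Let $S:=N\inn{\Phi,\pi^n-\varrho}$. A non-lattice potential is not constant in space, so $v>0$ by Proposition~\ref{prop:mft}. We first estimate the characteristic function of $S$.

\begin{lem}\label{lem:char}
Let $\Phi$ be non-lattice and $A>0$. There is $c>0$ such that, for large $n$,
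\[
|\E^{\Phi'}e^{i\theta S}|\le e^{-cN\theta^2}+e^{-N},\qquad|\theta|\le A,\quad\|\Phi'\|\le A .
\]
\end{lem}

\begin{proof}
Construct the SSEP by stirring. Let $X^x$ be the trajectory started from $x$, and put $Y_x:=\int\phi_t(X_t^x)\,\nu(dt)$. Then $N\inn{\Phi,\pi^n}=\sum_x\eta_0(x)Y_x$. Under $\p^{\Phi'}$, conditionally on the stirring, the variables $\eta_0(x)$ are independent with means in $[c,1-c]$. Hence
\[
|\E^{\Phi'}e^{i\theta S}|\le\E^{\Phi'}\exp\Bigl(-c\sum_x\dist(\theta Y_x,2\pi\Z)^2\Bigr).
\]
If $\Phi=\varphi\,\delta_{t_0}$, the sum equals $\sum_y\dist(\theta\varphi(y),2\pi\Z)^2$. This is at least $cN\theta^2$ for large $n$, since $\varphi$ is continuous and nonconstant.

In the atomless case, let $\theta\ne0$ and call $x$ \emph{bad} if $\dist(\theta Y_x,2\pi\Z)\le\tau|\theta|$. Since $|Y_x|\le\|\Phi\|$, this confines $Y_x$ to boundedly many intervals of length $2\tau$. For uniformly chosen $x$, Donsker's theorem shows that $Y_x$ converges under $\p$ to an atomless law. Given $K>1$, we can thus choose $\tau$ such that $\sum_x\p\{x\text{ is bad}\}\le N/K^2$ for large $n$, uniformly in $\theta$. By Lemma~\ref{lem:cll},
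\[
\E K^{\#\{\text{bad sites}\}}\le\prod_x\bigl(1+K^2\,\p\{x\text{ is bad}\}\bigr)^{1/2}\le e^N .
\]
Since $d\p^{\Phi'}/d\p\le e^{2AN}$, the $\p^{\Phi'}$-probability of at least $N/2$ bad sites is at most $e^{(2A+1)N}K^{-N/2}$. This is at most $e^{-N}$ for large $K$. Outside this event, the sum is at least $\tau^2\theta^2N/2$.
\end{proof}

For a bounded interval $J$, let $Q_J:=\sqrt N\,\p^\Phi(\,\cdot\,\cap\{S\in J\})$. Then
\[
Q_J[e^{\inn{\Psi,\zeta}}]=\E^\Phi[e^{\inn{\Psi,\zeta}}]\;\sqrt N\,\p^{\Phi+\Psi/\sqrt N}\{S\in J\}.
\]
By Lemma~\ref{lem:char} and Esseen's concentration inequality, the measures $Q_J$ with $|J|\le1$ satisfy the hypothesis of Lemma~\ref{lem:ui} with a common constant.

Fix $\Psi$. By \eqref{eq:clt}, $S/\sqrt N$ converges under $\p^{\Phi+\Psi/\sqrt N}$ to $\mathcal N(\Sigma[\Phi,\Psi],v)$. Fourier inversion, with Lemma~\ref{lem:char} providing domination, gives
\[
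\sqrt N\,\E^{\Phi+\Psi/\sqrt N}f(S)\to(2\pi v)^{-1/2}e^{-\Sigma[\Phi,\Psi]^2/(2v)}\int f
\]
for continuous integrable $f$ with compactly supported Fourier transform. Such functions approximate $\one_J$ in $L^1$ from above and from below, as in~\cite{St}. Therefore
\[
Q_J[e^{\inn{\Psi,\zeta}}]\to(2\pi v)^{-1/2}|J|\,e^{\Sigma_0[\Psi]/2}.
\]
Together with Lemma~\ref{lem:ui}(i), this shows that the distribution of $(S,\zeta)$ under $\sqrt N\,\p^\Phi$ converges weakly on each set $[-L,L]\times\cX$ to
\begin{equation}\label{eq:local}
(2\pi v)^{-1/2}\,ds\otimes\mathcal N(0,\Sigma_0).
\end{equation}

Replace $F$ by $\lambda F$ and define $T_n$ as before, so that $NF(\pi^n)=S+T_n$. For bounded continuous $g$,
\begin{equation}\label{eq:event}
\E[g(\zeta);F(\pi^n)\ge0]=e^{-NI(\varrho)+R_n(\Phi)+o(1)}\,\E^\Phi[e^{-S}g(\zeta);S+T_n\ge0].
\end{equation}
We multiply the last expectation by $\sqrt N$ and estimate its tails. The part on $\Omega_\delta^c$ tends to zero, by the large deviation upper bound and the uniqueness of the minimizer. The part on $\{S>L\}$ is at most $Ce^{-L}$.

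For the part on $\{S<-L\}$, note that $\Sigma_0=\Sigma^{1/2}\Pi\Sigma^{1/2}$, where $\Pi$ projects onto $(\Sigma^{1/2}\Phi)^\perp$. The hypothesis thus says that $\id-\Sigma^{1/2}B\Sigma^{1/2}$ is uniformly positive on this hyperplane. Hence there are $K>0$, $\tau>0$ and $p>1$ such that $B':=B-K\,\Phi\otimes\Phi+\tau$ satisfies $p\,\Sigma^{1/2}B'\Sigma^{1/2}<\id$.

Let $y\ge1$ and $J=[-y-1,-y)$. On $\Omega_\delta\cap\{S\in J\}$, we have $\inn{\Phi,\zeta}^2=S^2/N\le2\delta\|\Phi\|y$. If also $S+T_n\ge0$ and $\delta$ is small, then \eqref{eq:taylor} gives
\[
y\le T_n\le\tfrac12B'[\zeta]+K\delta\|\Phi\|y .
\]
By Lemma~\ref{lem:ui}(ii), this event has $Q_J$-measure at most $Ce^{-p(1-K\delta\|\Phi\|)y}$. On it, $e^{-S}\le e^{y+1}$. For small $\delta$, the part on $\Omega_\delta\cap\{S<-L\}$ is therefore at most $Ce^{-cL}$.

We can now use \eqref{eq:local} and \eqref{eq:taylor}, and then let $L\to\infty$. With $\xi\sim\mathcal N(0,\Sigma_0)$,
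\[
\sqrt{2\pi Nv}\;\E^\Phi[e^{-S}g(\zeta);S+T_n\ge0]\to\E\Bigl[g(\xi)\int_{-B[\xi]/2}^\infty e^{-s}\,ds\Bigr]=\E\bigl[g(\xi)e^{B[\xi]/2}\bigr].
\]
Inserting this into \eqref{eq:event} and evaluating the Gaussian integral as before proves the theorem.\qed

\appendix
\section{A product inequality for stirring trajectories}

The following is a path version of the inequality of Carlen, Lieb and Loss for random permutations~\cite{CLL}.

\begin{lem}\label{lem:cll}
For bounded measurable path functionals $f_x\ge1$,
\[
\E\prod_xf_x(X^x)\le\prod_x\bigl(\E f_x(X^x)^2\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $(\mathcal F_t)$ be the filtration of the Poisson clocks $\mathsf N_b$, and put $M_t^x:=\E[f_x(X^x)^2\,|\,\mathcal F_t]$. The process $X^x$ is Markov in this filtration, so $M^x_t$ depends only on the past of $X^x$. By martingale representation,
\[
dM_t^x=M_{t-}^x\sum_bu_b^x(t)\bigl(d\mathsf N_b-\tfrac{n^2}2dt\bigr),
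\]
where $u_b^x>-1$ and $u_b^x(t)=0$ unless $X^x_{t-}\in b$. For each $b$, at most two of these coefficients, say $u$ and $u'$, are nonzero. The contribution of $b$ to the drift of $\prod_x\sqrt{M^x}$ is a positive multiple of
\[
\sqrt{(1+u)(1+u')}-1-\tfrac12(u+u')\le0 .
\]
So this bounded process is a supermartingale. Comparing its expectations at times $T$ and $0$ proves the claim.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} H. Amann and M. G. Crandall. On some existence theorems for semi-linear elliptic equations. \emph{Indiana Univ. Math. J.} 27 (1978).
\bibitem{ADLW} C. Appert-Rolland, B. Derrida, V. Lecomte and F. van Wijland. Universal cumulants of the current in diffusive systems on a ring. \emph{Phys. Rev. E} 78 (2008).
\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31 (1960).
\bibitem{BA} G. Ben Arous. M\'ethodes de Laplace et de la phase stationnaire sur l'espace de Wiener. \emph{Stochastics} 25 (1988).
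\bibitem{BG} O. B\'enichou and A. Grabsch. Exact microscopic one-body reduction in the symmetric exclusion process. arXiv:2610.18626.
\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim. Macroscopic fluctuation theory. \emph{Rev. Mod. Phys.} 87 (2015).
\bibitem{BD} T. Bodineau and B. Dagallier. Large deviations for out of equilibrium correlations in the symmetric simple exclusion process. arXiv:2212.11561.
\bibitem{Bol} E. Bolthausen. Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} 72 (1986).
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{BoRe} F. Bouchet and J. Reygner. Path integral derivation and numerical computation of large deviation prefactors for non-equilibrium dynamics through matrix Riccati equations. arXiv:2108.06916.
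\bibitem{Br} P. Br\"and\'en. Polynomials with the half-plane property and matroid theory. \emph{Adv. Math.} 216 (2007).
\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss. An inequality of Hadamard type for permanents. \emph{Methods Appl. Anal.} 13 (2006).
\bibitem{DG} B. Derrida and A. Gerschenfeld. Current fluctuations of the one dimensional symmetric simple exclusion process with step initial condition. \emph{J. Stat. Phys.} 136 (2009).
\bibitem{DS} B. Derrida and T. Sadhu. Large deviations conditioned on large deviations II: Fluctuating hydrodynamics. \emph{J. Stat. Phys.} 177 (2019).
\bibitem{DFG} N. Dirr, B. Fehrman and B. Gess. Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process. arXiv:2012.02126.
\bibitem{EH} D. Erhard and M. Hairer. A scaling limit of the parabolic Anderson model with exclusion interaction. arXiv:2103.13479.
\bibitem{FK} P. K. Friz and T. Klose. Precise Laplace asymptotics for singular stochastic PDEs: The case of 2D gPAM. arXiv:2103.00028.
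\bibitem{GK} B. Gess and V. Konarovskyi. Higher-order Gaussian approximations on path space for the simple symmetric exclusion process. arXiv:2610.13308.
\bibitem{GSV} T. Grafke, T. Sch\"afer and E. Vanden-Eijnden. Sharp asymptotic estimates for expectations, probabilities, and mean first passage times in stochastic systems with small noise. \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.
\bibitem{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.
\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{LS} C. Landim and S. Sethuraman. Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$. arXiv:2609.37897.
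\bibitem{LaLi} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{St} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965).
\end{thebibliography}

\end{document}
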